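\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\EE}{\mathscr E_{\alpha,\mu}}
\newcommand{\DD}{D_{\alpha,\mu}}
\newcommand{\Lip}{\mathrm{Lip}_b}
\newcommand{\Ent}{\operatorname{Ent}_\mu}
\newcommand{\Var}{\operatorname{Var}_\mu}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[SDEs with finite range jumps or large jumps]
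{Log-Sobolev and Poincar\'e Inequalities for Stochastic Differential Equations With Finite Range Jumps or Large Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the invariant probability measure of $dX_t=b(X_t)\,dt+dZ_t$, where $b$ is Lipschitz and $Z$ is a pure jump L\'evy process. When $Z$ is the truncated $\alpha$-stable process, we prove that the single condition $\langle b(x),x\rangle\le-\kappa|x|^2+K$ implies the log-Sobolev inequality for the associated non-local Dirichlet form with finite range jumps. The semigroup is therefore hypercontractive and converges exponentially in relative entropy. When $Z$ is the $\alpha$-stable process and $b$ is contractive at large distances, we prove that the Poincar\'e inequality and exponential decay of variance or of entropy are all equivalent to one explicit condition on the flow of $b$. This condition can fail for linear drifts: if $b(x)=-Ax$, with $A$ symmetric and of smallest eigenvalue $a_1>0$, then
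$$\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}=\exp\Big(-\frac t2\big[(d+\alpha)a_1-\tr A\big]^+\Big).$$
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix $d\ge1$ and $\alpha\in(0,2)$, and let $\Lip$ denote the bounded Lipschitz functions on $\R^d$. For a probability measure $\mu$ and $f\in\Lip$, set
\begin{align*}
\EE(f,f)&:=\frac12\iint_{\{|x-y|\le1\}}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu(dx),\\
\DD(f,f)&:=\frac12\iint\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu(dx).
\end{align*}
These forms arise from the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is the symmetric pure jump L\'evy process whose L\'evy measure $\nu$ is, respectively,
$$\nu_1(dz):=|z|^{-d-\alpha}\I_{\{|z|\le1\}}\,dz\qquad\text{or}\qquad\nu_\infty(dz):=|z|^{-d-\alpha}\,dz.$$
Indeed, if $\mu$ is invariant for the semigroup $P_t$ of \eqref{sde}, then the form measures the rate at which $P_t$ dissipates variance. Throughout, $b$ is Lipschitz with constant $L$ and satisfies, for some $\kappa,K>0$,
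\begin{equation}\tag{A}\label{A}
\langle b(x),x\rangle\le-\kappa|x|^2+K,\qquad x\in\R^d.
\end{equation}
There is then a unique invariant probability measure (see Section \ref{sec2}), and $\mu$ will always denote it. Our aim is to decide, from the drift alone, which functional inequalities $\mu$ satisfies.

For a \emph{prescribed} measure $e^{-V(x)}dx$, criteria in terms of $V$ were found by Mouhot, Russ and Sire \cite{MRS}, by F.-Y.\ Wang and J.\ Wang \cite{WW}, and in \cite{CW0,JW}. Chen and Wang \cite{CW} separated the roles of finite range jumps and large jumps, and observed that finite range forms resemble local ones. One can also construct a drift for which a prescribed measure is invariant \cite{HMW,BW}.

Less is known when the drift is given. For Brownian noise, a strictly monotone drift yields the log-Sobolev inequality by the Bakry--\'Emery argument \cite{BE}; see \cite{MW} for non-reversible extensions. For jump noise, Poincar\'e and entropy inequalities were obtained for certain linear drifts in \cite{RW,GI}. The closest earlier result is due to F.-Y.\ Wang \cite{W}, who proved them for nonlinear drifts under the pinching condition
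\begin{equation}\label{pinch}
-\lambda_+|v|^2\le\langle\nabla b(x)v,v\rangle\le-\lambda_-|v|^2,\qquad 0<d\lambda_+<(d+\alpha)\lambda_-.
\end{equation}
This requires $b$ to contract everywhere, and at almost the same rate in all directions. There are two obstacles to going further.
\begin{itemize}
\item[(1)] The measure $\mu$ is neither explicit nor, in general, reversible. The method of \cite{WW,CW} needs a Lyapunov function for the symmetric operator of the form, whose jump rates involve the unknown density. A Lyapunov function for \eqref{sde} is no substitute, as Example \ref{ex} will show.
\item[(2)] The method of \cite{W} uses inequalities on Poisson space \cite{Wu,Ch}, and compares $\nu$ with its images under the flow. Without monotonicity, the image of $\nu_1$ need not even be supported in the unit ball. Moreover, the log-Sobolev inequality is false on Poisson space \cite{Su}.
\end{itemize}
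Our proofs rest on three different ingredients.
\begin{itemize}
\item[(1)] For $\nu_1$, we identify how the stationary process reaches a distant point $x$: it makes of order $|x|$ long jumps during the last $O(1/\log|x|)$ units of time (Lemma \ref{typical}).
\item[(2)] Moving one of these jumps gives a Harnack-type estimate for $\mu$. Deleting one bounds from below the rate at which mass arrives near $x$ (Proposition \ref{flux}).
\item[(3)] For $\nu_\infty$, we study the action of $P_t$ on measures which are dominated by $\nu_\infty$ at a large spatial scale (Section \ref{sec4}).
\end{itemize}

For a convex function $\Psi$ we write $\Ent^\Psi(f):=\mu(\Psi(f))-\Psi(\mu(f))$. The choices $u^2$ and $u\log u$ give $\Var$ and $\Ent$. Relative entropy is denoted by $H(\cdot|\cdot)$.

\subsection{Functional Inequalities for $\EE$}

\begin{theorem}\label{th1}
Let $\nu=\nu_1$, and let $b$ be any Lipschitz drift satisfying \eqref{A}. Then there is a constant $C_*>0$ such that
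\begin{equation}\label{lsi}
\Ent(f^2)\le C_*\,\EE(f,f),\qquad f\in\Lip.
\end{equation}
Moreover, as $|x|\to\infty$,
\begin{equation}\label{tail}
-\log\mu(B(x,1))=|x|\Big(\log|x|+\frac{d+3}{2}\log\log|x|+O(1)\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{th1}, for all $t\ge0$, $f\in L^2(\mu)$ and probability measures $\eta$,
\begin{gather*}
\|P_tf\|_{L^{q}(\mu)}\le\|f\|_{L^2(\mu)}\quad\text{with }q=2e^{2t/C_*},\\
H(\eta P_t|\mu)\le e^{-2t/C_*}H(\eta|\mu),\qquad \Var(P_tf)\le e^{-4t/C_*}\Var(f).
\end{gather*}
\end{corollary}

\begin{remark}
(1) The drift need not be monotone, or a gradient, and it may have many attractors. We know of no earlier log-Sobolev inequality for an equation \eqref{sde} driven by a pure jump L\'evy process, even with $b(x)=-x$. There is no conflict with \cite{Su}, since \eqref{lsi} concerns only functions of the current position.

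(2) The leading term in \eqref{tail} is classical for infinitely divisible laws with bounded jumps \cite[Section 26]{Sa}. One cannot deduce \eqref{lsi} from \eqref{tail} and the criteria of \cite{CW}. Those criteria concern increments of $V$ over unit distances, whereas \eqref{tail} has an error of order $|x|$.
\end{remark}

\subsection{Functional Inequalities for $\DD$}
Here we strengthen \eqref{A} to contractivity at large distances:
\begin{equation}\tag{B}\label{B}
\langle b(x)-b(y),x-y\rangle\le-\kappa|x-y|^2+K,\qquad x,y\in\R^d.
\end{equation}
Let $(\Phi_t)_{t\in\R}$ be the flow of $\dot x=b(x)$, and define
\begin{equation*}
Q(t):=\limsup_{|x|\to\infty}\,|x|^{d+\alpha}\int_{\Phi_{-t}(B(x,1))}\frac{dy}{|y|^{d+\alpha}},\qquad t>0.
\end{equation*}
Thus $Q$ weighs the growth of volume under the backward flow against the growth of the distance to the origin.

\begin{theorem}\label{th2}
Let $\nu=\nu_\infty$, and let $b$ be a Lipschitz drift satisfying \eqref{B}. The following statements are equivalent.
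\begin{itemize}
\item[(i)] There is $C>0$ such that $\Var(f)\le C\DD(f,f)$ for all $f\in\Lip$.
\item[(ii)] $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}<1$ for some $t>0$.
\item[(iii)] There are $t>0$ and $\theta<1$ such that $\Ent(P_tf)\le\theta\Ent(f)$ for all $f\in\Lip$ with $\inf f>0$.
\item[(iv)] There is $\lambda>0$ such that $\Ent^\Psi(P_tf)\le e^{-\lambda t}\Ent^\Psi(f)$ for all $t\ge0$, all $f\in\Lip$ and all convex $\Psi\in C^2([\inf f,\sup f])$.
\item[(v)] $\mu$ has a density comparable to $(1+|x|)^{-d-\alpha}$.
\item[(vi)] $\inf_{t>0}Q(t)=0$.
\end{itemize}
\end{theorem}

The following examples are proved in Section \ref{sec4}.

\begin{example}\label{ex}
(1) Let $b(x)=-Ax$ with $A+A^{\mathsf T}$ positive definite, and let $a_1$ be the smallest real part of an eigenvalue of $A$. Then (i)--(vi) hold if and only if
$$\gamma:=(d+\alpha)a_1-\tr A>0.$$
If $A$ is symmetric, then $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}=e^{-t\gamma^+/2}$ for all $t\ge0$.

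(2) If $d=1$, then (i)--(vi) hold for every Lipschitz drift satisfying \eqref{B}.

(3) If $b\in C^1$ is Lipschitz and satisfies \eqref{B}, then (i)--(vi) hold provided that
$$\limsup_{|x|\to\infty}\Big((d+\alpha)\frac{\langle b(x),x\rangle}{|x|^2}-\operatorname{div}b(x)\Big)<0.$$
This is weaker than \eqref{pinch}.
\end{example}

\begin{remark}
(1) Take $d=2$ and $A=\operatorname{diag}(1,1+\alpha)$. Two solutions driven by the same noise approach each other at an exponential rate, and yet $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}=1$ for every $t$. So for $d\ge2$ the pinching in \eqref{pinch} cannot simply be dropped. By Theorem \ref{th1}, the same equation becomes hypercontractive once the jumps longer than $1$ are removed.

(2) By \cite[Theorem 1.4]{CW}, statement (v) implies the Poincar\'e inequality for the part of $\DD$ with $|x-y|>1$. Hence that inequality is also equivalent to (i)--(vi).

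(3) The constants in Theorems \ref{th1} and \ref{th2} depend on the dimension, and we treat additive noise only.
\end{remark}

Section \ref{sec2} collects facts valid for both noises. Section \ref{sec3} proves Theorem \ref{th1} and Corollary \ref{cor}, and Section \ref{sec4} proves Theorem \ref{th2} and Example \ref{ex}. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d,\alpha,b$ and may change from line to line. Balls are open, $|E|$ is the Lebesgue measure of $E$, and $\omega_d:=|B(0,1)|$.

\section{The Stochastic Flow and the Dissipation Identity}\label{sec2}

Equation \eqref{sde} can be solved path by path. Let $X_{s,t}(x)$ be the solution at time $t$ started from $x$ at time $s$. The map $x\mapsto X_{s,t}(x)$ is a homeomorphism of $\R^d$. With $h=t-s$, Gronwall's lemma gives
\begin{equation}\label{flow}
\begin{gathered}
e^{-Lh}|x-y|\le|X_{s,t}(x)-X_{s,t}(y)|\le e^{Lh}|x-y|,\\
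|X_{s,t}(x)-X_{s,t}(y)-(x-y)|\le(e^{Lh}-1)|x-y|.
\end{gathered}
\end{equation}
In particular, this map changes Lebesgue measure by a factor between $e^{-dLh}$ and $e^{dLh}$, and $P_t$ preserves $\Lip$. We put
$$\Gamma f(x):=\int(f(x+z)-f(x))^2\,\nu(dz),$$
so that $\frac12\mu(\Gamma f)$ is the form under consideration.

\begin{lemma}\label{shadow}
Under \eqref{A} there is an invariant probability measure. Under \eqref{B} there is $\ell_0\ge1$ such that, for all $t\ge0$ and $x,y\in\R^d$,
$$|\Phi_tx-\Phi_ty|\le|x-y|+\ell_0,\qquad\PP\big(|X_{0,t}(x)-\Phi_tx|\le\ell_0\big)\ge\tfrac12.$$
\end{lemma}

\begin{proof}
Let $\psi(u)=(1+|u|^2)^{\alpha/4}$. The generator of $Z$ maps $\psi$ to a bounded function, because $\nabla^2\psi$ is bounded and $|\psi(u+z)-\psi(u)|\le C|z|^{\alpha/2}$ for $|z|\ge1$. Also, $\langle v,u\rangle\le-\kappa|u|^2+K$ implies $\langle v,\nabla\psi(u)\rangle\le-\frac{\alpha\kappa}2\psi(u)+C$.

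Under \eqref{A}, It\^o's formula therefore gives $\sup_t\E\psi(X_{0,t}(0))<\infty$, and the Krylov--Bogolyubov theorem applies. Under \eqref{B}, the same argument gives $\sup_{t,x}\E\psi(X_{0,t}(x)-\Phi_tx)<\infty$. Finally, \eqref{B} implies $|\Phi_tx-\Phi_ty|^2\le e^{-2\kappa t}|x-y|^2+K/\kappa$.
\end{proof}

Lemma \ref{lower} and \eqref{hk} below show that every invariant probability measure dominates a measure with positive density. No two of them are mutually singular, so $\mu$ is unique.

Write $\Psi(u|v):=\Psi(u)-\Psi(v)-\Psi'(v)(u-v)$.

\begin{lemma}\label{diss}
Let $f\in\Lip$ and $\Psi\in C^2([\inf f,\sup f])$. Then
$$\frac d{dt}\mu(\Psi(P_tf))=-\iint\Psi\big(P_tf(x+z)\,\big|\,P_tf(x)\big)\,\nu(dz)\,\mu(dx).$$
\end{lemma}

\begin{proof}
Let $X_0$ have law $\mu$. The bounded martingale $M_s=P_{t-s}f(X_s)$ is purely discontinuous, by the martingale representation theorem for $Z$. Since $(s,x)\mapsto P_sf(x)$ is continuous, $M_{s-}=P_{t-s}f(X_{s-})$. It\^o's formula gives
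$$\E\Psi(M_t)-\E\Psi(M_0)=\E\sum_{s\le t}\Psi(M_s|M_{s-}).$$
Compensating the sum yields the integrated form of the identity. The integrand is continuous in time by \eqref{flow} and dominated convergence.
\end{proof}

\section{Functional Inequalities for Equations with Finite Range Jumps}\label{sec3}

In this section $\nu=\nu_1$. A jump $z$ is called \emph{long} if $|z|>1/4$. For real $n\ge3$ we write
$$p:=\log n,\qquad d_*:=\frac{d+3}2,\qquad W(n):=n(p+d_*\log p).$$

\subsection{A Lower Bound for the Invariant Measure}

\begin{lemma}\label{lower}
There is $C_0>0$ such that $\mu(E)\ge e^{-W(n)-C_0n}|E|$ for all $n\ge3$ and all Borel sets $E\subset B(0,n)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that, for $0<\delta\le1/20$ and $0<\tau\le c\min\{\delta^2,\delta/(1+|y|)\}$,
\begin{equation}\label{onejump}
P_\tau(y,dx)\ge c\,\tau\,\I_{\{1/3\le|x-y|\le1-\delta\}}\,dx.
\end{equation}
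Let $\bar Z$ be $Z$ with its long jumps deleted. It is a martingale independent of the long jumps. By Doob's inequality, $\sup_{u\le\tau}|\bar Z_u|\le\delta/4$ with probability at least $1/2$. Work on this event.

Let $T(z)$ be the position at time $\tau$ of the solution started from $y$ and driven by $\bar Z$ together with a single jump $z$ at a time $s\le\tau$. For $|z|\le1$,
$$|T(z)-y-z|\le\delta/4+C\tau(1+|y|)\le\delta/2.$$
By \eqref{flow}, $T$ is a homeomorphism, and $T$ and $T^{-1}$ are $2$-Lipschitz. If $1/3\le|x-y|\le1-\delta$, then $|T^{-1}(x)-(x-y)|\le\delta$, so that $1/4<|T^{-1}(x)|\le1$. Hence, on the set of such $x$, the image under $T$ of $\nu|_{\{|z|>1/4\}}$ is at least $2^{-d}dx$. The probability that $[0,\tau]$ contains exactly one long jump, and that it lies in $ds\,dz$, is at least $c\,ds\,\nu(dz)$. This proves \eqref{onejump}.

\emph{Step 2.} Let $m(n)$ be the largest constant such that $\mu\ge m(n)\,dx$ on $B(0,n)$. Let $G$ be the set of points near which $\mu$ dominates a positive multiple of Lebesgue measure. Apply \eqref{onejump} with $\delta=1/20$ and use invariance. If $\mu(B(y,0.1))>0$, we find that $G$ contains $\{x:0.45<|x-y|<0.85\}$. Iterating, $G=\R^d$. Thus $m(n)>0$ for every $n$.

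\emph{Step 3.} Let $n$ be large, $\delta=1/p$ and $\tau=c\delta/(n+2)$. Write $x\in B(0,n)$ as $|x|e$ with $|e|=1$, and consider the points
$$y=x-te+v,\qquad 1-2\delta\le t\le1-\tfrac32\delta,\quad v\perp e,\quad|v|\le\tfrac12\sqrt\delta.$$
They satisfy $1/3\le|x-y|\le1-\delta$ and $|y|<n-1+3\delta$, and they fill a set of volume $c\delta^{(d+1)/2}$. By \eqref{onejump} and invariance,
$$m(n)\ge\frac{c}{n\,p^{d_*}}\;m(n-1+3/p).$$
Since $W'(u)\ge\log u+d_*\log\log u$, we also have
$$W(n)-W(n-1+3/p)\ge p+d_*\log p-C.$$
So $F:=-\log m-W$ satisfies $F(n)\le F(n-1+3/p)+C$ for large $n$. By Step 2, $F$ is bounded above on bounded intervals. Hence $F(n)\le C_0n$.
\end{proof}

\subsection{The Jumps Leading to a Distant Point}

Let $(X_t)_{-T\le t\le0}$, with $T\ge1$, be the solution for which $X_{-T}$ has law $\mu$ and is independent of the noise. Put $X:=X_0$. We record a jump $z$ at time $-s$ as the point $(s,z)$. The points with $s\le1$ form a Poisson random measure $N$ of intensity $ds\,\nu(dz)$, and the law of $(X,N)$ does not depend on $T$.

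\begin{lemma}\label{expo}
There are $c_1,C_1>0$ with the following property. Let $a\ge0$, let $n$ be large enough depending on $a$, and set $\theta=p+d_*\log p+a$. For every bounded Borel function $g$ on $(0,1]\times(1/4,1]$, extended by zero,
$$\log\E\exp\Big(\theta|X|+\int g(s,|z|)\,N(ds,dz)\Big)\le n+C_1e^an\,I(g),$$
where
$$I(g):=p^2\int_0^1\!\!\int_{1/4}^1e^{g(s,r)-c_1p(s+1-r)}\,dr\,ds.$$
\end{lemma}

\begin{proof}
We may assume $p\le\theta\le2p$. Let $\phi(x)=(p^2+|x|^2)^{1/2}$. Then $|\nabla\phi|\le1$ and $0\le\nabla^2\phi\le1/p$, and \eqref{A} gives
$$\langle b,\nabla\phi\rangle\le-\kappa\phi+\kappa p+K.$$
Put $\theta_s=\theta e^{-\kappa s}$ and
$$Y_t=\exp\Big(\theta_{-t}\phi(X_t)+\int_{\{s\ge-t\}}g(s,|z|)\,N(ds,dz)\Big),\qquad -T\le t\le0.$$
By It\^o's formula, the drift of $Y$ at time $t=-s$ and position $x$ is at most $Y_{t-}$ times
\begin{equation}\label{drift}
\theta_s(\kappa p+K)+\int\Big(e^{\theta_s\Delta+g(s,|z|)}-1-\theta_s\langle\nabla\phi(x),z\rangle\Big)\,\nu(dz).
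\end{equation}
Here $\Delta=\phi(x+z)-\phi(x)$ satisfies $|\Delta|\le|z|$ and $0\le\Delta-\langle\nabla\phi(x),z\rangle\le|z|^2/(2p)$.

Suppose first that $|z|\le1/4$ or $s>1$. Then $g=0$ and $\theta_s|z|\le\beta\theta$, where $\beta=\max\{1/4,e^{-\kappa}\}<1$. The integrand in \eqref{drift} is at most $C\theta_s\,p\,e^{\beta\theta}|z|^2$. Together with the first term of \eqref{drift}, this part contributes at most $C\theta_s\,p\,e^{\beta\theta}$. Its integral over $s>0$ is at most $Cp^2e^{\beta\theta}$, which is at most $n$ for large $n$.

It remains to treat long jumps with $s\le1$. The linear term integrates to zero by symmetry, and $\theta_s\Delta\le\theta_s\langle\nabla\phi(x),z\rangle+1$. We use the elementary bound
$$\int_{S^{d-1}}e^{\lambda\langle u,\omega\rangle}\,d\omega\le Ce^\lambda\lambda^{-(d-1)/2},\qquad |u|\le1,\ \lambda>0,$$
with $\lambda=\theta_sr$ and $r=|z|$. Note that $\theta_sr\ge cp$, and that $\theta_sr\le\theta-c_1p(s+1-r)$ with $c_1=(1-e^{-\kappa})/2$. So these jumps contribute at most
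$$Ce^\theta p^{-(d-1)/2}\int_{1/4}^1e^{g(s,r)-c_1p(s+1-r)}\,dr.$$
The integral of this over $s\le1$ is $Ce^\theta p^{-d_*}I(g)=Ce^anI(g)$.

Thus \eqref{drift} is bounded by a deterministic nonnegative function of $s$, whose integral is at most $J:=n+C_1e^anI(g)$. Since a nonnegative local supermartingale is a supermartingale,
$$\E[Y_0\mid X_{-T}]\le\exp\big(J+\theta e^{-\kappa T}\phi(X_{-T})\big).$$
For $M>0$ it follows that $\E[Y_0\wedge M]\le\mu\big(M\wedge\exp(J+\theta e^{-\kappa T}\phi)\big)$. The left side does not depend on $T$. Let $T\to\infty$ and then $M\to\infty$, and use $\phi(x)\ge|x|$.
\end{proof}

Taking $a=0$ and $g=0$ gives $\mu(\{|y|\ge n-1\})\le e^{-W(n)+Cn}$. Together with Lemma \ref{lower}, this proves \eqref{tail}. Because the two bounds agree up to $e^{O(n)}$, we can now condition on the endpoint.

\begin{lemma}\label{typical}
There are constants $R,A\ge1$ and $\varepsilon\in(0,1)$ such that the following holds for all large $n$. Put
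\begin{align*}
U&:=\{(s,z):0<s\le R/p,\ \ 1/2\le|z|\le1-\varepsilon/p\},\\
U'&:=\{(s,z):0<s\le R/p,\ \ 1/4<|z|\le1\}.
\end{align*}
For every ball $B\subset\{n-2\le|y|\le n+2\}$ of radius at least $n^{-3/\alpha}$,
$$\PP\big(X\in B,\ N(U)\ge n/2,\ N(U')\le An\big)\ge\tfrac12\mu(B).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lower}, $\mu(B)\ge e^{-W(n)-(C_0+1)n}$ for large $n$. So it suffices to show that both events
$$\{|X|\ge n-2,\ N(U)<n/2\},\qquad\{|X|\ge n-2,\ N(U')>An\}$$
have probability at most $e^{-W(n)-(C_0+2)n}$.

For $a\ge1$ set $R=a/c_1$ and $\varepsilon=e^{-a}$, and take $g=-a$ on $U$ and $g=0$ elsewhere. The complement of $U$ is covered by the regions $s>R/p$, $r>1-\varepsilon/p$ and $r<1/2$. Hence, for large $n$,
$$e^aI(g)\le c_1^{-2}+e^a\big(c_1^{-2}e^{-c_1R}+c_1^{-1}\varepsilon+c_1^{-2}e^{-c_1p/2}\big)\le 3c_1^{-2}+c_1^{-1}.$$
By Lemma \ref{expo} and Markov's inequality, the first event has probability at most
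$$\exp\big(-\theta(n-2)+an/2+Cn\big)\le\exp\big(-W(n)-an/2+(C+1)n\big),$$
where $C$ does not depend on $a$. Fix $a$ large enough.

For the second event, apply Lemma \ref{expo} with $a=0$ and $g=1$. This gives the bound $\exp(-W(n)-An+Cn)$. Fix $A$ large enough.
\end{proof}

\subsection{Moving and Deleting a Jump}

Let $X^{s,z}:=X_{-s,0}(X_{-s}+z)$ be the endpoint obtained when an extra jump $z$ is inserted at time $-s$. Then $X^{s,0}=X$, and $z\mapsto X^{s,z}$ satisfies \eqref{flow} with $h=s$. The Mecke equation \cite[Theorem 4.1]{LP} states that, for a Borel set $S$ and a measurable $G\ge0$,
\begin{equation}\label{mecke}
\E\big[N(S)\,G(X,N)\big]=\iint_S\E\,G\big(X^{s,z},N+\delta_{(s,z)}\big)\,ds\,\nu(dz).
\end{equation}

\begin{proposition}\label{flux}
For all large $|x|$ and all $r$ with $|x|^{-3/\alpha}\le r\le1/\log|x|$,
\begin{equation*}
|x|\log|x|\;\mu(B(x,r))\le Cr^d\mu(B(x,1)).
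\end{equation*}
\end{proposition}

\begin{proof}
Let $n=|x|$ and $R'=2LR+2$. We use the notation of Lemma \ref{typical}.

\emph{Step 1: deleting a jump.} By Lemma \ref{typical} and \eqref{mecke},
$$\frac n4\mu(B(x,r))\le\E\big[N(U)\I_{\{X\in B(x,r)\}}\big]=\iint_U\PP\big(X^{s,z}\in B(x,r)\big)\,ds\,\nu(dz).$$
Fix $s\le R/p$ and the sample path. By \eqref{flow}, the set $\{z:X^{s,z}\in B(x,r)\}$ has volume at most $Cr^d$. It meets $\{|z|\le1\}$ only if
$$|X-x|\le e^{LR/p}+r<1+R'/p.$$
The density of $\nu$ is bounded on the long jumps. Therefore
\begin{equation}\label{delete}
np\,\mu(B(x,r))\le Cr^d\mu\big(B(x,1+R'/p)\big).
\end{equation}
It remains to replace the radius $1+R'/p$ by $1$.

\emph{Step 2: moving a jump.} Put $\delta=\varepsilon/p$. Let $B=B(y,\varrho)\subset B(x,2)$ with $\varrho\ge\delta/2$, let $|v|\le\delta$, and set
$$B'=B\big(y+v,\ \varrho+(e^{LR/p}-1)\delta\big).$$
If $(s,z)\in U$, then $(s,z+v)\in U'$, and the densities of $\nu$ at $z$ and $z+v$ are comparable. By \eqref{flow}, $X^{s,z}\in B$ implies $X^{s,z+v}\in B'$. Using Lemma \ref{typical}, and then \eqref{mecke} twice, we obtain
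\begin{align*}
\frac n4\mu(B)&\le\E\big[N(U)\I_{\{X\in B,\ N(U')\le An\}}\big]\\
&=\iint_U\PP\big(X^{s,z}\in B,\ N(U')+1\le An\big)\,ds\,\nu(dz)\\
&\le C\iint_{U'}\PP\big(X^{s,z}\in B',\ N(U')+1\le An\big)\,ds\,\nu(dz)\\
&=C\,\E\big[N(U')\I_{\{X\in B',\ N(U')\le An\}}\big]\le CAn\,\mu(B').
\end{align*}
Thus $\mu(B)\le C\mu(B')$.

Apply this $k=\lceil R'/\varepsilon\rceil+1$ times along a segment. The number $k$ does not depend on $n$, so for large $n$ the radius grows by less than $\delta/2$ in total. Consequently,
\begin{equation}\label{harnack}
\mu(B(y,\delta/2))\le C\mu(B(y',\delta))\quad\text{if }y,y'\in B(x,3/2)\text{ and }|y-y'|\le k\delta.
\end{equation}

\emph{Step 3.} Let $\{y_i\}$ be a maximal $\delta/2$-separated subset of the annulus $\{1\le|y-x|<1+R'/p\}$. The balls $B(y_i,\delta/2)$ cover this annulus. Let $y_i'$ be the point of the segment $[x,y_i]$ at distance $1-\delta$ from $x$. Then $|y_i-y_i'|\le k\delta$ and $B(y'_i,\delta)\subset B(x,1)$.

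If $u\in B(y_i',\delta)$, then $|y_i-u|\le(k+1)\delta$. So the balls $B(y_i',\delta)$ have overlap bounded independently of $n$. Summing \eqref{harnack} over $i$ gives $\mu(B(x,1+R'/p))\le C\mu(B(x,1))$. Insert this into \eqref{delete}.
\end{proof}

\subsection{The Log-Sobolev Inequality}

\begin{proof}[Proof of Theorem \ref{th1}]
We have already proved \eqref{tail}. Let $f\in\Lip$, and abbreviate $\mathscr E(f)=\EE(f,f)$. Comparing $f(x)$ with the Lebesgue average of $f$ over $B(x,r)$, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{avg}
f(x)^2\le Cr^\alpha\,\Gamma f(x)+2\Big(\frac1{\omega_dr^d}\int_{B(x,r)}|f(y)|\,dy\Big)^2,\qquad0<r\le1.
\end{equation}

\emph{Step 1: the tail.} For a large integer $k$, integrate \eqref{avg} with $r=k^{-2/\alpha}$ over $S_k=\{k\le|x|<k+1\}$. By Jensen's inequality, Fubini's theorem and Proposition \ref{flux},
\begin{align*}
\int_{S_k}f^2\,d\mu&\le\frac C{k^2}\int_{S_k}\Gamma f\,d\mu+C\int_{\{k-1\le|y|\le k+2\}}f(y)^2\,\frac{\mu(B(y,r))}{r^d}\,dy\\
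&\le\frac C{k\log k}\Big(\int_{S_k}\Gamma f\,d\mu+\int_{\{k-1\le|y|\le k+2\}}f(y)^2\mu(B(y,1))\,dy\Big).
\end{align*}
Moreover,
$$\int f(y)^2\mu(B(y,1))\,dy=\iint_{\{|x-y|<1\}}f(y)^2\,dy\,\mu(dx)\le4\mathscr E(f)+2\omega_d\,\mu(f^2).$$
Summing over $k\ge n$, we obtain for all large integers $n$
\begin{equation}\label{out}
\int_{\{|x|\ge n\}}f^2\,d\mu\le\frac C{n\log n}\big(\mathscr E(f)+\mu(f^2)\big).
\end{equation}

\emph{Step 2: the Poincar\'e inequality.} Fix $n$ so large that the factor in \eqref{out} is at most $1/2$. Apply \eqref{out}, and \eqref{avg} with $r=1$, to $f-v$, where $v\in\R$. This gives
$$\Var(f)\le\mu((f-v)^2)\le C\mathscr E(f)+C\int_{B(0,n+1)}(f(y)-v)^2\,dy.$$
We now use the local Poincar\'e inequality \cite[Proposition 2.3]{CW} for Lebesgue measure, which extends to $\Lip$ by mollification. It states that the infimum over $v$ of the last integral is at most
$$C_n\iint_{B(0,n+2)^2}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\I_{\{|x-y|\le1\}}\,dy\,dx.$$
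By Lemma \ref{lower}, this is at most $C\mathscr E(f)$. Hence $\Var(f)\le C\mathscr E(f)$.

\emph{Step 3: the super Poincar\'e inequality.} For $|x|<n$, use \eqref{avg} with $r^\alpha=1/(n\log n)$. By Lemma \ref{lower}, the average in \eqref{avg} is at most $e^{Cn\log n}\mu(|f|)$. Combining this with \eqref{out} gives, for all large integers $n$,
\begin{equation}\label{sp}
\mu(f^2)\le\frac C{n\log n}\mathscr E(f)+e^{Cn\log n}\mu(|f|)^2.
\end{equation}

\emph{Step 4.} We finish with the usual truncation argument; see \cite{BCLS} and \cite[Chapter 3]{WBook}. Suppose $\mu(f^2)=1$, and let $f_k=(|f|-2^k)^+\wedge2^k$. Then $\mu(f_k\ne0)\le4^{-k}$, so $\mu(f_k)^2\le4^{-k}\mu(f_k^2)$. For $k\ge k_0$, with $k_0$ large, apply \eqref{sp} to $f_k$, taking the largest $n$ such that $e^{Cn\log n}\le4^k/2$. We get
$$k4^k\mu(|f|\ge2^{k+1})\le k\,\mu(f_k^2)\le C\mathscr E(f_k).$$
Since $\sum_k\mathscr E(f_k)\le\mathscr E(f)$, summation gives $\mu(f^2\log f^2)\le C\mathscr E(f)+C$. By homogeneity,
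$$\Ent(f^2)\le C\mathscr E(f)+C\mu(f^2),\qquad f\in\Lip.$$
Rothaus' lemma \cite{Ro} states that $\Ent(f^2)\le\Ent((f-\mu(f))^2)+2\Var(f)$. Together with Step 2, it yields \eqref{lsi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Linearizing \eqref{lsi} gives $\Var(f)\le\frac12C_*\EE(f,f)$. The decay of variance then follows from Lemma \ref{diss}.

For hypercontractivity we follow Gross \cite{Gr}. If $q\ge2$ and $\Psi(u)=u^q$, convexity of $u^{q/2}$ gives $\Psi(u|v)\ge(u^{q/2}-v^{q/2})^2$. Let $f\in\Lip$ with $\inf f>0$, and put $u=P_tf$ and $q=q(t)=2e^{2t/C_*}$. By Lemma \ref{diss} and \eqref{lsi},
$$\frac d{dt}\log\|u\|_{L^q(\mu)}\le\frac1{q\,\mu(u^q)}\Big(\frac{q'}q\Ent(u^q)-2\EE(u^{q/2},u^{q/2})\Big)\le0.$$
The bound extends to $L^2(\mu)$ by approximation.

Finally, let $g$ be bounded with $\mu(e^g)\le1$, and set $u=P_te^{g/2}$. Then $\mu(u^q)\le1$. By Jensen's inequality and the variational formula for relative entropy,
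$$\eta P_t(g)\le2\eta(\log u)=\frac2q\,\eta(\log u^q)\le\frac2qH(\eta|\mu).$$
Take the supremum over $g$.
\end{proof}

\section{Functional Inequalities for Equations with Large Jumps}\label{sec4}

In this section $\nu=\nu_\infty$ and $w(x):=(1+|x|)^{-d-\alpha}$. We use the following case of the heat kernel estimates of Menozzi and Zhang \cite[Theorem 1.1]{MZ}. If $b$ is Lipschitz, then for every $t>0$ the kernel $P_t(x,dy)$ has a density $p_t(x,y)$, and there is $C_t$ such that
\begin{equation}\label{hk}
C_t^{-1}w(y-\Phi_tx)\le p_t(x,y)\le C_t\,w(y-\Phi_tx),\qquad x,y\in\R^d.
\end{equation}
(They use the flow of a mollified drift, which for fixed $t$ stays within a bounded distance of $\Phi_t$.) In particular, $\mu$ has a density $\rho\ge cw$.

For $\ell\ge1$, $\varepsilon\ge0$ and a probability measure $\eta$, set
$$w_\ell(x):=w(x/\ell),\qquad\|\eta\|_{\ell,\varepsilon}:=\sup_x\frac{\eta(B(x,\ell))}{w_\ell(x)+\varepsilon},\qquad\|\eta\|_\ell:=\|\eta\|_{\ell,0}.$$
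The next lemma plays the role of Kesten's bound for subexponential distributions.

\begin{lemma}\label{norms}
$(1)$ There is $C=C(d,\alpha)$ such that
$$\int w_\ell(x-y)\,\eta(dy)\le C\|\eta\|_{\ell,\varepsilon}(w_\ell(x)+\varepsilon).$$

$(2)$ For every $t>0$, $\|\eta\circ\Phi_t^{-1}\|_\ell\le C_t\|\eta\|_\ell$, with $C_t$ independent of $\ell$.

$(3)$ If $\|\mu\|_\ell<\infty$ for some $\ell$, then statement {\rm(v)} of Theorem \ref{th2} holds.
\end{lemma}

\begin{proof}
(1) We have $w_\ell(x-y)\le C\ell^{-d}\int_{B(y,\ell)}w_\ell(x-u)\,du$. So the left side is at most $C\ell^{-d}\int w_\ell(x-u)\,\eta(B(u,\ell))\,du$. Now use $w\in L^1$ and $w*w\le Cw$.

(2) The set $\Phi_{-t}(B(x,\ell))$ is covered by at most $C_t$ balls $B(u,\ell)$ with $|u-\Phi_{-t}x|\le e^{Lt}\ell$. Their centres satisfy $|x|\le C_t(\ell+|u|)$, and hence $w_\ell(u)\le C_tw_\ell(x)$.

(3) By invariance, \eqref{hk}, (1) and (2),
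$$\rho(y)\le C\int w_\ell(y-u)\,(\mu\circ\Phi_1^{-1})(du)\le C\|\mu\|_\ell\,w_\ell(y)\le C\ell^{d+\alpha}\|\mu\|_\ell\,w(y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The implication (iv)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(ii) follows by taking $f=1+\epsilon g$ and letting $\epsilon\to0$.

\smallskip
(ii)$\Rightarrow$(i). We use the change of variables from \cite{W}. Let $T(z)=X_{0,s}(x+z)-X_{0,s}(x)$. By \eqref{flow}, the image of $\nu$ under $T$ is at most $e^{(2d+\alpha)Ls}\nu$. Hence Jensen's inequality gives
\begin{equation}\label{comm}
\Gamma(P_sf)\le e^{(2d+\alpha)Ls}P_s(\Gamma f).
\end{equation}
By Lemma \ref{diss},
$$\Var(f)-\Var(P_tf)=2\int_0^t\DD(P_sf,P_sf)\,ds\le C_t\DD(f,f).$$
Under (ii), the left side is at least a positive multiple of $\Var(f)$.

\smallskip
(i)$\Rightarrow$(v). Let $f(y)=(2-|y-x|/\ell)^+\wedge1$. By scaling, $\Gamma f(y)\le C\ell^{-\alpha}w_\ell(x-y)$. Choose $n_\ell$ such that $\mu(B(x,2\ell))\le1/2$ for $|x|\ge n_\ell$. For such $x$ we have $\Var(f)\ge\frac12\mu(B(x,\ell))$. So (i) and Lemma \ref{norms}(1) give
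$$\mu(B(x,\ell))\le C\ell^{-\alpha}\|\mu\|_{\ell,\varepsilon}(w_\ell(x)+\varepsilon),\qquad|x|\ge n_\ell.$$
Fix $\ell$ with $C\ell^{-\alpha}\le1/2$. For $\varepsilon>0$ the quantity $\|\mu\|_{\ell,\varepsilon}$ is finite, and it is at most $\max\{\frac12\|\mu\|_{\ell,\varepsilon},(1+n_\ell)^{d+\alpha}\}$. It is therefore bounded uniformly in $\varepsilon$. Let $\varepsilon\to0$ and apply Lemma \ref{norms}(3).

\smallskip
(v)$\Rightarrow$(iv). We compare the jump kernel directly with $\mu$, in the spirit of \cite{JW}. For every $v$ in the domain of $\Psi$,
$$\int\Psi(f(y)|v)\,\mu(dy)=\Ent^\Psi(f)+\Psi(\mu(f)|v)\ge\Ent^\Psi(f).$$
Take $v=f(x)$ with $|x|<1$. For such $x$, (v) gives $\rho(y)\le C|x-y|^{-d-\alpha}$. Averaging over $x\in B(0,1)$ with respect to $\mu$, we find
$$\Ent^\Psi(f)\le C\iint\Psi(f(x+z)|f(x))\,\nu(dz)\,\mu(dx),$$
with $C$ independent of $\Psi$. Now apply Lemma \ref{diss}.

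\smallskip
So (i)--(v) are equivalent. It remains to connect them with (vi).

\smallskip
(ii) and (v) $\Rightarrow$ (vi). Fix $t$, and let $f=\I_{B(x,1+\ell_0)}$ and $E=\Phi_{-t}(B(x,1))$. By Lemma \ref{shadow}, $P_tf\ge1/2$ on $E$. For large $|x|$ the set $E$ lies outside the unit ball, and so
$$c\,\nu(E)\le\mu(E)\le4\mu((P_tf)^2)\le4\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}^2\,\mu(f)+4\mu(f)^2.$$
By (v), $\mu(f)\le Cw(x)$. Letting $|x|\to\infty$, we obtain
\begin{equation}\label{Qnorm}
Q(t)\le C\|P_t-\mu\|^2_{L^2(\mu)\to L^2(\mu)},
\end{equation}
with $C$ independent of $t$. By (ii) and the semigroup property, the right side tends to $0$ as $t\to\infty$.

\smallskip
(vi)$\Rightarrow$(v). Let $t>0$ and $\ell\ge\ell_0$, and let $\eta$ be a probability measure with $\|\eta\|_\ell<\infty$. Put $E=\Phi_{-t}(B(x,2\ell))$. For $y\notin E$, \eqref{hk} gives
$$P_t(y,B(x,\ell))\le C_t\ell^{-\alpha}w_\ell(x-\Phi_ty).$$
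By Lemma \ref{norms}(1) and (2),
\begin{equation}\label{split}
\eta P_t(B(x,\ell))\le\eta(E)+C_t\ell^{-\alpha}\|\eta\|_\ell\,w_\ell(x),
\end{equation}
where $C_t$ does not depend on $\ell$.

Let $E'$ be the $\ell$-neighbourhood of $E$. Since $w_\ell(u)\le\ell^{d+\alpha}|u|^{-d-\alpha}$,
$$\eta(E)\le\frac1{\omega_d\ell^d}\int_{E'}\eta(B(u,\ell))\,du\le\omega_d^{-1}\ell^\alpha\|\eta\|_\ell\,\nu(E').$$
By Lemma \ref{shadow}, $E'\subset\Phi_{-t}(B(x,4\ell))$. Covering $B(x,4\ell)$ by $C\ell^d$ unit balls, we get
$$\limsup_{|x|\to\infty}\frac{\omega_d^{-1}\ell^\alpha\nu(E')}{w_\ell(x)}\le C_2\,Q(t),$$
where $C_2$ depends only on $d$.

Choose first $t$ with $C_2Q(t)<1/4$, and then $\ell$ with $C_t\ell^{-\alpha}\le1/4$ in \eqref{split}. There is then $n$, independent of $\eta$, such that $\eta P_t(B(x,\ell))\le\frac12\|\eta\|_\ell\,w_\ell(x)$ for $|x|\ge n$. Hence
$$\|\eta P_t\|_\ell\le\max\big\{\tfrac12\|\eta\|_\ell,\ (1+n)^{d+\alpha}\big\}.$$
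Starting from $\eta=\delta_0$, we conclude that $\sup_k\|\delta_0P_{kt}\|_\ell<\infty$.

The Ces\`aro means of the measures $\delta_0P_{kt}$ are therefore tight, and any limit point is invariant for $P_t$. By \eqref{hk}, $P_t$ has only one invariant probability measure, so this limit is $\mu$. Thus $\|\mu\|_\ell<\infty$, and Lemma \ref{norms}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
(1) Here $\Phi_{-t}=e^{tA}$, and a change of variables gives
$$Q(t)=\omega_d\,e^{t\tr A}\|e^{-tA}\|^{d+\alpha}.$$
We have $\|e^{-tA}\|\ge e^{-a_1t}$ for all $t\ge0$, and $\|e^{-tA}\|=e^{-a_1t+o(t)}$ as $t\to\infty$. So (vi) holds if and only if $\gamma>0$. If $\gamma\le0$, then (ii) fails, and the norm of $P_t-\mu$ equals $1$ for all $t$.

Suppose that $A$ is symmetric and $\gamma>0$. In the proof of \eqref{comm} we now have $T(z)=e^{-sA}z$, and the image of $\nu$ is at most $e^{-\gamma s}\nu$. Since $\Var(P_tf)\to0$ by (iv),
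$$\Var(f)=2\int_0^\infty\DD(P_sf,P_sf)\,ds\le\frac2\gamma\DD(f,f).$$
By Lemma \ref{diss}, $\|P_t-\mu\|\le e^{-\gamma t/2}$. Conversely, \eqref{Qnorm} at time $kt$ gives $\omega_de^{-\gamma kt}\le C\|P_t-\mu\|^{2k}$. Take $k$-th roots and let $k\to\infty$.

(2) For large $|y|$, we have $c|y|\le|b(y)|\le C|y|$ and $|\Phi_{-t}y|\ge e^{ct}|y|$. In dimension one, $\Phi_{-t}'(y)=b(\Phi_{-t}y)/b(y)$. Hence
$$\Phi_{-t}'(y)\,|\Phi_{-t}y|^{-1-\alpha}\le C|y|^{-1}|\Phi_{-t}y|^{-\alpha}\le Ce^{-c\alpha t}|y|^{-1-\alpha},$$
and $Q(t)\le Ce^{-c\alpha t}$.

(3) Let $h(y)=(d+\alpha)|y|^{-2}\langle b(y),y\rangle-\operatorname{div}b(y)$. For large $|x|$, the backward orbits from $B(x,1)$ move away from the origin. By Liouville's formula,
$$\int_{\Phi_{-t}(B(x,1))}\frac{dy}{|y|^{d+\alpha}}=\int_{B(x,1)}\exp\Big(\int_0^th(\Phi_{-s}y)\,ds\Big)\frac{dy}{|y|^{d+\alpha}}.$$
Therefore $Q(t)\le\omega_d\exp\big(t\limsup_{|y|\to\infty}h(y)\big)$, which tends to $0$. Under \eqref{pinch}, the upper limit of $h$ is at most $d\lambda_+-(d+\alpha)\lambda_-<0$.
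\end{proof}

\end{document}
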